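# Master-slave synchronization of a Bose-Einstein condensate in a tilted bichromatic optical lattice with the least possible damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the master-slave synchronization of stationary states of an attractive Bose-Einstein condensate (BEC) that carries a current in a 1D tilted bichromatic optical lattice. We prove that a single linear controller, which uses no parameter of the model and whose gains tend to zero, synchronizes every slave with every master. This happens exactly when the damping gain $k$ satisfies $\int_0^x k-\frac12\ln x\to+\infty$. No bounded linear feedback can do with less, even with two inputs. Any constant gain $k>0$ gives global synchronization at the exact exponential rate $k/2$. We also show that all Lyapunov exponents of the uncontrolled system vanish.

## 1. Introduction

Since the work of Pecora and Carroll [1], the synchronization of nonlinear systems has been studied in many areas of physics. For a BEC in an optical lattice, the stationary Gross-Pitaevskii (GP) equation is a nonlinear oscillator in the space variable $x$. One may therefore ask which feedback makes one stationary profile follow another.

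For the tilted bichromatic lattice, chaotic profiles were reported numerically in [2]. Tosyali and Aydogmus [3] synchronized two copies of this system by active control, with two inputs that cancel the nonlinear terms and the potential. They treated further traps in [4]. Tosyali, Oniz and Aydogmus [5] used a single fuzzy input that tolerates a bounded uncertainty. That input is discontinuous, and it still cancels the cubic term and the potential. The controllers of [3, 5] thus need the model, and their gains grow linearly in $x$. Linear coupling was applied to a different system, a BEC in a moving lattice, by Zhang et al. [6].

In this paper we remove the cancellation and determine how much damping is needed. Let $e$ be the difference between the slave and master amplitudes. We use the single input

$$u=h(x)\,e-k(x)\,e'. \tag{1.1}$$

Our results are as follows.

* The uncontrolled system has zero Lyapunov exponents (Theorem 1).
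* A bounded gain matrix $\mathbf K(x)$ can synchronize a set of slaves of positive measure only if $\int_0^x\operatorname{tr}\mathbf K-\frac12\ln x\to+\infty$ (Theorem 2).
* With $h=B(1+x)^{-1/3}$, $B>0$, and $k=O(1/x)$, this necessary condition is also sufficient for all initial data (Theorem 3). The term $h$ cannot be dropped (Proposition 5).
* With $h=0$, every constant $k>0$ synchronizes all initial data exponentially (Theorem 4).

Several of our tools are classical. Without lattice and current, the model is the second Painlevé equation, whose asymptotics were found by Its and Kapaev [7]. We use adiabatic invariants and normal forms [8], the logarithmic period near a separatrix [9, 10], and the response curve of an anharmonic oscillator [11]. Tuna [12] used fast oscillation to synchronize coupled harmonic oscillators. All the estimates that we need are proved below, with no restriction on the lattice depth or the initial amplitude.

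## 2. Linear control and synchronization

Let $f(x,\xi)$ be a $C^1$, divergence-free vector field on a planar domain. Consider a master and a slave system,

$$\xi_1'=f(x,\xi_1),\qquad \xi_2'=f(x,\xi_2)-\mathbf K(x)\,\mathbf e,\qquad \mathbf e=(e_1,e_2)=\xi_2-\xi_1, \tag{2.1}$$

with a continuous gain matrix $\mathbf K$. The slave *synchronizes* if it exists for all $x\ge0$ and $\mathbf e\to0$ as $x\to\infty$. The trace of $\mathbf K$ measures the damping, and it limits how small the error can become.

**Lemma 1.** *Fix the master and positive continuous functions $r_1,r_2$. If $e_1=o(r_1)$ and $e_2=o(r_2)$ for a set of slave initial states of positive measure, then $\exp(-\int_0^x\operatorname{tr}\mathbf K)=o(r_1r_2)$.*

*Proof.* By Egorov's theorem, the two limits are uniform on a subset of positive measure. The slave flow maps this subset injectively into a rectangle of area $o(r_1r_2)$. By Liouville's formula, its Jacobian is $\exp(-\int_0^x\operatorname{tr}\mathbf K)$. ∎

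## 3. The Gross-Pitaevskii equation

Write a stationary state of the quasi-1D GP equation as $\phi\exp(i\chi)$ with amplitude $\phi>0$. The current $J=2\phi^2\chi'$ is constant. In the dimensionless form of [3],

$$\phi''=\frac{J^2}{4\phi^3}+\left[W(x)+\zeta x-\gamma+\eta\phi^2\right]\phi,\qquad W=V_1\cos^2(w_1x)+V_2\cos^2(w_2x).$$

As in [3, 5], we take $\zeta>0$, $\eta<0$ and $J\neq0$. About $W$ we use only that it and its first four derivatives are continuous and bounded. Multiplying $\phi$ by $\sqrt{|\eta|}$ leaves the form of (1.1) unchanged and gives

$$\phi''=F(x,\phi):=c\phi^{-3}+\lambda\phi-\phi^3,\qquad \lambda=\zeta x-\gamma+W,\quad c=\eta^2J^2/4>0. \tag{3.1}$$

The master $\phi_1$ solves (3.1). The slave solves

$$\phi_2''=F(x,\phi_2)+u,\qquad e=\phi_2-\phi_1, \tag{3.2}$$

with $u$ given by (1.1). This is (2.1) with $\xi=(\phi,\phi')$ and $\operatorname{tr}\mathbf K=k$. The energy

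$$E=\tfrac12\phi'^2+\tfrac12c\phi^{-2}+\tfrac14(\phi^2-\lambda)^2$$

satisfies $E'=-\frac12\lambda'(\phi^2-\lambda)+\phi'u$. Hence $|E'|\le C(1+E)$ on bounded intervals. It follows that, from data at any point, both solutions exist and stay positive on all of $[0,\infty)$.

From now on $x$ is large, and constants may depend on the parameters and on the solutions considered. We put

$$\omega=\sqrt{2\lambda},\qquad y=\phi-\sqrt\lambda,\qquad \beta_0=\frac{3}{4\zeta},\qquad \|e\|^2=2\lambda e^2+e'^2 .$$

We call the gains *vanishing* if

$$h=B(1+x)^{-1/3},\quad B\ge0,\qquad k\in C^1,\quad k\ge0,\quad k+|k'|\le \frac{C}{1+x}. \tag{3.3}$$

## 4. Tilted bichromatic optical lattice potential

### 4.1. Capture by the well

The tilt creates a deepening well near $\phi=\sqrt\lambda$, and we first show that every solution falls into it. The difficulty is that $\lambda'=\zeta+W'$ changes sign, and that the solution may have to pass close to a separatrix.

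**Lemma 2.** *Assume (3.3), and let $\phi>0$ solve*

$$\phi''=F(x,\phi)+hy-k\phi'+f(x),\qquad f=O(x^{-1/2}).$$

*Then $\phi/\sqrt\lambda\to1$ and $\phi'/\lambda\to0$.*

*Proof.* **Step 1: rough bounds.** Put

$$P(\phi,x)=\frac{c}{2\phi^2}+\frac{\phi^4}{4}-\frac{\lambda\phi^2}{2}-h\Big(\frac{\phi^2}{2}-\sqrt\lambda\,\phi\Big),\qquad H=\frac{\phi'^2}{2}+P,\qquad \sigma=\frac{H}{\lambda^2}.$$

Since $y^2\le4E/\lambda$, the quantity $\tilde E=H+\lambda^2/4-h\lambda/2=E-hy^2/2$ equals $(1+o(1))E$. Differentiation gives $\tilde E'\le C\tilde E^{1/2}+Cx^{-7/3}\tilde E$, so $E=O(x^2)$. Therefore

$$(Cx)^{-1}\le\phi\le C\sqrt x,\qquad |\phi'|\le Cx,$$

$$H'=P_x-k\phi'^2+f\phi',\qquad P_x=-\tfrac12\lambda'\phi^2+O(1). \tag{4.1}$$

Thus $\sigma$ is bounded, $\liminf\sigma\ge-1/4$ and $\sigma'=O(1/x)$. It suffices to prove that $\sigma\to-1/4$, since this means $E=o(x^2)$.

We have $-P_\phi=c\phi^{-3}+(\sqrt\lambda-\phi)[\phi(\phi+\sqrt\lambda)-h]$. This is positive for $\phi\le0.9\sqrt\lambda$, because $c\phi^{-3}+0.1\lambda\phi\ge\lambda^{3/4}/C$. For $\phi\ge0.9\sqrt\lambda$ we have $P_{\phi\phi}>0$. So $P(\cdot,x)$ is a single well.

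The *frozen orbit* at $x$ is the periodic motion in this well with energy $H(x)$. Let $T$ be its period, $M$ the integral of $\phi^2$ over one period, and $A$ the area that it encloses in the phase plane. The standard identities $\partial_HA=T$ and $\partial_xA=-\oint P_x$ give, along the solution,

$$A'=\tfrac12\lambda'(M-T\phi^2)-kT\phi'^2+Tf\phi'+O(T). \tag{4.2}$$

By scaling, $A/\lambda^{3/2}=\mathcal A(\sigma)+o(1)$. Here $\mathcal A(\sigma)$ is the area of $\{U>0,\ Y^2/2-U^2/2+U^4/4\le\sigma\}$, which is continuous and strictly increasing for $\sigma\ge-1/4$.

**Step 2: one cycle.** Take any sequence $x_n\to\infty$ with $\sigma(x_n)\to\sigma_*>-1/4$. Put $\Lambda=\lambda(x_n)$, $\varepsilon=\Lambda^{-3/2}$, $\phi=\sqrt\Lambda\,U$ and $t=\sqrt\Lambda(x-x_n)$. For $|x-x_n|\le1$ we have $\varepsilon/C\le U\le C$ and

$$\ddot U=c\varepsilon^2U^{-3}+U-U^3+O(\varepsilon^{2/3}),\qquad \frac{H}{\Lambda^2}=\frac{\dot U^2}{2}+\frac{c\varepsilon^2}{2U^2}-\frac{U^2}{2}+\frac{U^4}{4}+O(\varepsilon^{2/3}U). \tag{4.3}$$

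Fix a small $\rho>0$. In the region $U\ge\rho$, the motion converges to arcs of $\ddot U=U-U^3$ with energy $\sigma_*$. If $\sigma_*<0$ and $\rho$ is small enough, it stays in this region.

For $U\le\rho$, the bound $U+c\varepsilon^2U^{-3}\ge\varepsilon^{1/2}/C$ gives, for large $n$,

$$\ddot U=(1+O(\rho^2))(U+c\varepsilon^2U^{-3})\ge U/2 .$$

Since $U\ge\varepsilon/C$, a visit to this region lasts a time $O(\ln(1/\varepsilon))$. Hence $\phi$ has a maximum within a distance $O(\Lambda^{-1/2}\ln\Lambda)$ after $x_n$.

Now let $x_n$ itself be a maximum, and let $x_n+\ell$ be the next one. We call $[x_n,x_n+\ell]$ a *cycle*. If $\sigma_*\ge0$, the cycle contains one visit to $U\le\rho$, with a single minimum $U_0$. On either side of this minimum,

$$\dot U^2=(1+O(\rho^2))\,(U^2-U_0^2)\Big(1+\frac{c\varepsilon^2}{U^2U_0^2}\Big).$$

The visit therefore contributes $O(\rho^2)$ to $\int U^2dt$, and its duration is

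$$2(1+O(\rho^2))\operatorname{arsinh}\sqrt{(\rho^2-U_0^2)/\Gamma},\qquad \Gamma=U_0^2+c\varepsilon^2/U_0^2 . \tag{4.4}$$

In all cases $\int\phi^2dx$ and $\int|\phi'|dx$ over the cycle are $O(\sqrt\Lambda)$. By (4.1), $H/\Lambda^2=\sigma(x_n)+O(\varepsilon)$ throughout the cycle. At the minimum, (4.3) gives

$$2H/\Lambda^2=c\varepsilon^2/U_0^2-U_0^2+O(\rho^2\Gamma).$$

Since $\Gamma^2=(c\varepsilon^2/U_0^2-U_0^2)^2+4c\varepsilon^2$, it follows that $\Gamma$ lies between two constant multiples of $|\sigma(x_n)|+\varepsilon$.

Letting $n\to\infty$ and then $\rho\to0$, we obtain

$$\ell\sim\Lambda^{-1/2}\tau_n,\qquad \int_{x_n}^{x_n+\ell}\phi^2dx\sim m_*\sqrt\Lambda . \tag{4.5}$$

Here $m_*>0$ is the integral of $U^2$ over the limiting orbit in $U>0$. If $\sigma_*\ne0$, then $\tau_n$ is the finite duration of that orbit. If $\sigma_*=0$, then $\tau_n=-\ln(|\sigma(x_n)|+\varepsilon)$.

Every frozen orbit at a point of the cycle also satisfies (4.3), with scaled energy $\sigma(x_n)+O(\varepsilon)$. The same argument applies to it, so $T\sim\ell$ and $M\sim m_*\sqrt\Lambda$ uniformly on the cycle. Moreover, $\lambda'=\lambda'(x_n)+o(1)$ there. When we integrate (4.2) over the cycle, the terms $M$ and $T\phi^2$ therefore cancel to leading order. The damping term is nonpositive, and the last two terms contribute $O(\ell)$. Thus

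$$A(x_n+\ell)-A(x_n)\le o(1)\,\ell\sqrt\Lambda . \tag{4.6}$$

The sequence was arbitrary, so these estimates are uniform on $\sigma\ge-1/4+\delta$ for each $\delta>0$. On that set, (4.2) also gives $|A'|\le C\sqrt x\ln x$.

**Step 3: summation.** Suppose that $\sigma(x_2)\ge-1/4+2\delta$ for arbitrarily large $x_2$. Given $\vartheta>0$, choose $X$ beyond which the $o(1)$ terms in (4.6) and in $A/\lambda^{3/2}=\mathcal A(\sigma)+o(1)$ are smaller than $\vartheta$. Let $x_1\ge X$ be the least point such that $\sigma\ge-1/4+\delta$ on $[x_1,x_2]$. Then either $x_1=X$ or $\sigma(x_1)=-1/4+\delta$.

The interval $[x_1,x_2]$ consists of complete cycles and at most two pieces of length less than one. Hence

$$A(x_2)\le A(x_1)+C\vartheta x_2^{3/2}+O(\sqrt{x_2}\ln x_2).$$

Dividing by $\lambda(x_2)^{3/2}$ and letting $x_2\to\infty$ gives $\mathcal A(-1/4+2\delta)\le\mathcal A(-1/4+\delta)+C\vartheta$. This is false for small $\vartheta$. ∎

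### 4.2. Oscillations in the well

Put $s=-(\sqrt\lambda)''/(2\lambda)$, so that $s,s',s''=O(x^{-3/2})$. With $q=y-s$, the equation $\phi''=F+u$ becomes

$$q''+2\lambda q+3\sqrt\lambda\,q^2+q^3=u+c\phi^{-3}-s''-3\sqrt\lambda\,(y^2-q^2)-(y^3-q^3).$$

Define

$$v=\omega^{1/2}q,\qquad p=v'/\omega,\qquad z=v-ip,\qquad \mu=\omega^{-3/2}/\sqrt2 .$$

Quantities belonging to the master carry the index 1. We have $\mu=O(x^{-3/4})$, $\mu'=O(\mu/x)$ and

$$v'=\omega p,\qquad p'=-\omega(v+3\mu v^2+2\mu^2v^3)+r(x,v)+g. \tag{4.7}$$

For $\mu|v|\le1/8$, the remainder obeys $|r|\le Cx^{-3/2}(1+|v|)$ and $|r_v|\le Cx^{-3/2}$. The control term vanishes for the master. For a slave with vanishing gains it is

$$g=\omega^{-1/2}u=\big(h/\omega+O(x^{-5/2})\big)(v-v_1)-k(p-p_1). \tag{4.8}$$

The conclusion of Lemma 2 says that $\mu z\to0$.

**Lemma 3.** *For the master, $z_1$ is bounded. For every slave with vanishing gains, $z=O(x^{1/6})$.*

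*Proof.* Let $\mathcal E=p^2+v^2(1+\mu v)^2-hv^2/\omega^2$, with $h=0$ for the master. When $\mu z\to0$ we have $\mathcal E\sim|z|^2$. If $z_1$ is bounded, (4.7) and (4.8) give

$$\mathcal E'\le C\big(\mu|v|/x+x^{-3/2}\big)(1+\mathcal E)+Cx^{-5/6}\sqrt{\mathcal E}+C/x . \tag{4.9}$$

For the master itself, (4.9) holds without the last two terms and without any assumption on $z_1$. In either case $Y=\sqrt{1+\mathcal E}$ eventually satisfies $Y'\le Y/(12x)+Cx^{-5/6}$, so $Y=O(x^{1/6})$.

Apply this first to the master, for which Lemma 2 holds with $h=k=f=0$. The coefficient $\mu|v|/x$ is then integrable, so $z_1$ is bounded. Consequently $\phi_1-\sqrt\lambda=O(x^{-1/4})$ and $\phi_1'=O(x^{1/4})$.

The slave now satisfies the hypothesis of Lemma 2 with $f=k\phi_1'-h(\phi_1-\sqrt\lambda)$, and (4.9) applies to it. ∎

We next remove the nonresonant terms from

$$z'=i\omega\Big[z+\tfrac34\mu(z+\bar z)^2+\tfrac14\mu^2(z+\bar z)^3\Big]-ir-ig .$$

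Set

$$Z=z+\mu\Pi_2+\mu^2\Pi_3,\qquad \Pi_2=-\tfrac34z^2+\tfrac32|z|^2+\tfrac14\bar z^2 .$$

The polynomial $\Pi_2$ cancels the quadratic terms. It leaves the cubic terms $i\omega\mu^2[\frac14(z+\bar z)^3+\frac34(z+\bar z)^2(\bar z-3z)]$, in which $z^2\bar z$ has the coefficient $-3i\omega\mu^2$. The other three monomials are nonresonant, and we choose the homogeneous cubic $\Pi_3$ to cancel them. For $|z|\le m$ with $1\le m\le Cx^{1/6}$, the result is

$$Z'=i\omega Z-i\beta|Z|^2Z+\mathcal R(x,z)-ig+O(\mu m|g|),\qquad \beta=3\omega\mu^2=\frac{3}{4\lambda}. \tag{4.10}$$

The remainder $\mathcal R$ collects the terms of degree at least four, the terms containing $\mu'$, and those containing $r$. Since $\omega\mu^3$ and $\mu'$ are $O(x^{-7/4})$,

$$|\mathcal R|/m+|D_z\mathcal R|\le C(x^{-7/4}m^3+x^{-3/2}). \tag{4.11}$$

**Theorem 1.** *For every solution of (3.1) there is $a\ge0$ such that*

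$$\phi=\sqrt\lambda+a\omega^{-1/2}\cos\Theta+O(x^{-3/4}),\qquad \phi'=-a\omega^{1/2}\sin\Theta+O(x^{-1/4}),$$

*where $\Theta'=\omega-\beta_0a^2/x$. Arbitrarily large values of $a$ occur. Every nonzero solution $\psi$ of the variational equation satisfies $\ln(|\psi|+|\psi'|)=O(\ln x)$. In particular, both Lyapunov exponents are zero.*

*Proof.* Here $g=0$, and $\mathcal R=O(x^{-3/2})$ by Lemma 3. So $Z\exp(-i\int(\omega-\beta|Z|^2))$ has derivative $O(x^{-3/2})$ and converges with error $O(x^{-1/2})$. Since $\beta=\beta_0/x+O(x^{-2})$, we get

$$Z=a\exp(i\Theta)+O(x^{-1/2}). \tag{4.12}$$

This gives the two expansions.

Given $a_0>0$, start a solution at $x=X$ with $|z|=a_0$. As long as $|z|\le2a_0$, we have $|Z|'=O(x^{-3/2})$. Hence its value of $a$ tends to $a_0$ as $X\to\infty$.

Finally, differentiating (4.10) with respect to the initial data gives $(dZ)'=i\omega\,dZ+O(|dZ|/x)$. Thus $\ln|dZ|=O(\ln x)$. The linear map from $dZ$ to $(\psi,\psi')$ and its inverse have norms $O(x^{1/4})$. ∎

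## 5. Synchronization in the BEC

### 5.1. A limit for all bounded linear controllers

Write $F(x,\phi_2)-F(x,\phi_1)=-Q\,(\phi_2-\phi_1)$. The coefficient $Q$ is the mean of $3c\phi^{-4}+3\phi^2-\lambda$ between the two amplitudes.

**Theorem 2.** *Consider (2.1) for equation (3.1), with any master and any bounded continuous $\mathbf K(x)$. Every synchronizing slave satisfies $\sqrt x\,e_1\to0$. If the synchronizing initial states have positive measure, then*

$$\int_0^x\operatorname{tr}\mathbf K-\tfrac12\ln x\to+\infty . \tag{5.1}$$

*Proof.* Let $\mathbf e\to0$, and put $\bar e(x)=\sup_{x'\ge x}|\mathbf e(x')|$. Theorem 1 gives $Q\sim2\zeta x$. The errors satisfy $e_1'=O(|\mathbf e|)$ and $e_2'=-Qe_1+O(|\mathbf e|)$.

On $[x,x+x^{-1/2}]$, the first equation shows that $e_1$ varies by $O(\bar e/\sqrt x)$. Integrating the second over this interval gives $\sqrt x\,|e_1(x)|\le C\bar e(x)\to0$. Now apply Lemma 1 with $r_1=(1+x)^{-1/2}$ and $r_2=1$. ∎

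For the controller (1.1) with bounded gains, synchronization is therefore equivalent to $\|e\|\to0$. It also forces the density difference $\phi_2^2-\phi_1^2$ to tend to zero.

### 5.2. Vanishing gains

Let $a$ and $\Theta$ belong to the master. Put $\delta=z-z_1$ and $\nu=h/(2\omega)$. By (4.8),

$$-ig=-(k/2+i\nu)\delta+(k/2-i\nu)\bar\delta+O(x^{-5/2}|\delta|).$$

The term in $\bar\delta$ is nonresonant. To remove it, we define the error variable

$$D=(Z-Z_1+\alpha\bar\delta)\exp(-i\Theta),\qquad \alpha=\frac{k/2-i\nu}{2i\omega}.$$

**Lemma 4.** *Assume (3.3). For large $x$, as long as $|z|\le C_0x^{1/6}$, we have $\|e\|^2=(1+o(1))\,\omega|D|^2$ and*

$$D'=-\frac{i\beta_0}{x}N\,(a+D)-\Big(\frac k2+i\nu_0x^{-5/6}\Big)D+O(x^{-5/4}|D|), \tag{5.2}$$

*where $N=|a+D|^2-a^2$ and $\nu_0=B/\sqrt{8\zeta}$. The estimates depend on the slave only through $C_0$.*

*Proof.* Take $m=Cx^{1/6}$. We have $\alpha=O(x^{-4/3})$, $\alpha'=O(x^{-3/2})$ and $\mu m=O(x^{-7/12})$. Hence $|D|\sim|\delta|$. The definition of $z$ gives $\omega|\delta|^2\sim\|e\|^2$.

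Subtract the two copies of (4.10), and use $\bar\delta'=-i\omega\bar\delta+O(\omega\mu m|\delta|)$. The choice of $\alpha$ cancels the term in $\bar\delta$. Using (4.12), we arrive at (5.2) with the following errors, each of which multiplies $|D|$.

| Origin of the error | Size |
|---|---|
| difference of the remainders $\mathcal R$, by (4.11) | $x^{-5/4}$ |
| control terms under the change of variables | $(\nu+k)\mu m=O(x^{-17/12})$ |
| derivative of $\alpha\bar\delta$ | $\lvert\alpha'\rvert+\lvert\alpha\rvert\omega\mu m=O(x^{-17/12})$ |
| $\alpha\bar\delta$ inside the cubic term | $\beta m^2\lvert\alpha\rvert=O(x^{-2})$ |
| replacing $Z_1\exp(-i\Theta)$ by $a$ | $\beta mx^{-1/2}=O(x^{-4/3})$ |
| replacing $\beta$ by $\beta_0/x$ | $x^{-2}m^2=O(x^{-5/3})$ |
| replacing $\nu$ by $\nu_0x^{-5/6}$ | $x^{-11/6}$ |

All of these are $O(x^{-5/4})$. ∎

We can now prove the main result.

**Theorem 3.** *Assume (3.3) with $B>0$. For every master and every slave different from it, there is $L\in(0,\infty)$ such that*

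$$2\lambda e^2+e'^2\sim L\sqrt x\,\exp\Big(-\int_0^xk\Big). \tag{5.3}$$

*If $\int_0^xk-\frac12\ln x\to+\infty$, every slave synchronizes with every master. Otherwise, no slave synchronizes unless it coincides with the master.*

*Proof.* By Lemma 3, equation (5.2) holds for all large $x$. Uniqueness for (3.2) shows that $D\neq0$. Define

$$G=|D|^2+\theta N^2,\qquad \theta=\frac{\beta_0}{2\nu_0}\,x^{-1/6}.$$

The sign $B>0$ makes $G$ positive definite. We have $\partial_{\bar D}G=D+2\theta N(a+D)$, so (5.2) reads

$$D'=-i\nu_0x^{-5/6}\,\partial_{\bar D}G-\tfrac k2D+O(x^{-5/4}|D|).$$

The first term does not change $G$. For the second, we use $2\operatorname{Re}[(a+\bar D)D]=N+|D|^2$. For the third, $|D|^2\le|N|+2a|D|$ gives $|a+D||D|\le|N|+3a|D|$, and hence $|D||\partial_{\bar D}G|\le CG$. Altogether,

$$G'=\theta'N^2-k\big(G+\theta N|D|^2\big)+O(x^{-5/4}G). \tag{5.4}$$

Since $\theta'<0$, $N\ge-a^2$ and $k\theta=O(x^{-7/6})$, we get $G'\le Cx^{-7/6}G$. So $G$ and $D$ are bounded.

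It follows that $|N|\le C|D|$. Therefore $G\sim|D|^2$, and (5.4) becomes

$$G'/G=-k+O(x^{-7/6}).$$

Thus $|D|^2\exp(\int_0^x k)$ has a finite positive limit, and Lemma 4 gives (5.3). The last two assertions follow because synchronization is equivalent to $\|e\|\to0$. ∎

Theorems 2 and 3 show that one input with vanishing gains attains the limit (5.1) that holds for all bounded linear controllers.

### 5.3. Constant gain

Here we also allow a bounded uncertainty in the slave, as in [5].

**Theorem 4.** *Let $k>0$ be constant, and let $\phi_2''=F(x,\phi_2)-ke'+d(x)$ with $d$ continuous and $|d|\le d_0$. For all initial data,*

$$\limsup_{x\to\infty}\|e\|\le2d_0/k .$$

*In particular, the amplitude error is $O(x^{-1/2})$. If $d=0$ and the slave differs from the master, then*

$$\ln\|e\|=-\tfrac k2x+O(x^{3/4}).$$

*Proof.* The slave $\phi=\phi_2$ solves $\phi''=F-k\phi'+f$ with $f=k\phi_1'+d=O(x^{1/4})$. Put $\mathcal L=E+\frac k2y\phi'$. Since $y^2\le4E/\lambda$, we have $\mathcal L\sim E$. Differentiation and Young's inequality give

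$$\mathcal L'\le-\tfrac k4\phi'^2+\tfrac k2\Big[cy\phi^{-3}-\phi(\phi+\sqrt\lambda)y^2\Big]+C\big(|\phi^2-\lambda|+y^2+\sqrt x\big).$$

If $\phi\le\sqrt\lambda/2$, the bracket is at most $-\frac12\sqrt\lambda\,(c\phi^{-3}+\lambda\phi/2)\le-\lambda^{5/4}/C$. The last term is $O(x)$, so $\mathcal L'<0$.

If $\phi\ge\sqrt\lambda/2$, the bracket is at most $4c/\lambda-(\phi^2-\lambda)^2/3$. Then $\mathcal L'\le-E/C+C\sqrt x$.

Thus there is $C_1$ such that $\mathcal L'<0$ whenever $x$ is large and $\mathcal L\ge C_1\sqrt x$. It follows that $E=O(\sqrt x)$. Hence $\phi_2=\sqrt\lambda+O(x^{-1/4})$ and $Q=2\lambda+O(x^{1/4})$.

The error solves $e''+ke'+Qe=d$. Put $b=e'+ke/2$ and $n=2\lambda e^2+b^2$, so that $n\sim\|e\|^2$. Then

$$n'=-kn+2\lambda'e^2+2(2\lambda-Q+k^2/4)\,eb+2bd=\big(-k+O(x^{-1/4})\big)n+2bd .$$

Both claims follow by integration. ∎

The rate $k/2$ is the best possible for the given damping. Indeed, apply Lemma 1 with $r_1=r_2=\exp(-kx/2)$. It shows that no gain matrix of trace $k$ achieves a larger rate on a set of positive measure.

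### 5.4. The role of the amplitude feedback

Without the term $he$, a gain of order $1/x$ must depend on the master.

**Proposition 5.** *Let $h=0$ and $k=\kappa/(1+x)$ with $\kappa>0$.*

1. *If $\kappa>\max(\frac12,\beta_0a^2)$, every slave synchronizes.*
2. *If $\kappa<\beta_0a^2$, a nonempty open set of slaves fails to synchronize.*

*In particular, no value of $\kappa$ works for all masters.*

*Proof.* With $t=\ln x$ and $w=a+D$, equation (5.2) becomes

$$\dot w=-i\beta_0(|w|^2-a^2)w-\tfrac\kappa2(w-a)+O\big(\exp(-t/4)\,|w-a|\big).$$

Solutions are bounded, because $\frac{d}{dt}|w|^2=-\kappa|w|^2+\kappa a\operatorname{Re}w+o(1)(1+|w|^2)$.

The limiting autonomous system has divergence $-\kappa$, so it has no periodic orbit. Its equilibria correspond to the roots $I=|w|^2$ of

$$S(I):=(I-a^2)\big[\kappa^2/4+\beta_0^2I(I-a^2)\big]=0 .$$

The Jacobian at an equilibrium has trace $-\kappa$ and determinant $S'(I)$. At $w=a$, both eigenvalues equal $-\kappa/2$.

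If $\kappa>\beta_0a^2$, the only equilibrium is $w=a$. By the Poincaré-Bendixson theorem it attracts every orbit of the limiting system. The limit set of a bounded solution of an asymptotically autonomous equation is invariant under the limiting flow [13]. The limit set of $w(t)$ therefore contains $a$. A quadratic Lyapunov function near $a$ now gives $D=O(x^{-\kappa/2+\vartheta})$ for every $\vartheta>0$. So $\|e\|\to0$ if also $\kappa>1/2$.

If $\kappa<\beta_0a^2$, then $S$ has three simple positive roots. The smallest has $S'>0$ and gives a sink different from $a$. For large $t$, a small ellipse around this sink is forward invariant for the perturbed equation as well. Slaves that are inside it at a fixed large $t$ form a nonempty open set, and they satisfy $\|e\|\to\infty$.

The last assertion follows from Theorem 1, since $a$ can be arbitrarily large. ∎

For $\kappa\le1/2$, almost every slave fails by Theorem 2. We do not treat the borderline case $\kappa=\beta_0a^2>1/2$.

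## 6. Examples

The parameters used in [3, 5] are $\zeta=0.1$, $J=0.4$, $V_1=1$, $V_2=0.8$, $w_1=2\pi$, $w_2=5\pi$, $\gamma=0.5$ and $\eta=-0.015$. They satisfy our assumptions. The following statements therefore hold for all initial data with positive amplitudes.

* The input $u=-3e'$ synchronizes at the exponential rate $3/2$. The two-input design of [3] places both error eigenvalues at $-1$.
* The input $u=(1+x)^{-1/3}e-(1+x)^{-1}e'$ gives $e=O(x^{-3/4})$ and $e'=O(x^{-1/4})$. Here $u=O(x^{-13/12})$, so the total effort $\int_0^\infty|u|\,dx$ is finite.
* With the same $h$, the gain $k=1/[2(1+x)]$ synchronizes no distinct pair. Adding $1/[(2+x)\ln(2+x)]$ to it synchronizes every pair.

For these parameters, a Lyapunov exponent of about $0.0047$ was computed in [5] on a finite interval. By Theorem 1, the exact finite-length exponent is $O(\ln x/x)$ and tends to zero. This does not exclude irregular transients on a finite lattice. Nor does it concern the temporal chaos of the time-dependent GP equation [14].

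## 7. Conclusion

We have shown that a BEC in a tilted bichromatic lattice can be synchronized globally without cancelling any term of the model. The tilt drives every profile into a single well, where the oscillation becomes fast and nearly harmonic. As a result, the Lyapunov exponents vanish and any constant damping gives exponential synchronization. The least damping that a bounded linear controller can use is given by condition (5.1). The single input $u=B(1+x)^{-1/3}e-k(x)e'$ attains this limit for all master and slave states, with the exact error law (5.3).
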